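\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\intinter}[2]{[\![#1,#2]\!]}

\begin{document}

\title[Random automata with one added transition: a short proof]{Random Deterministic Automata With One Added Transition: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Determinizing an automaton can be very costly, even when a single transition is responsible for its non-determinism. Carayol, Duchon, Koechlin and Nicaud showed that this also occurs on random inputs: if one random transition is added to a uniform deterministic automaton with $n$ states, then for every $d\geq1$ the minimal automaton of the resulting language has more than $n^d$ states with probability bounded away from zero. We give a short and self-contained proof of their theorem, under the same hypothesis that each state is final with a probability at distance $\Omega(1/\sqrt n)$ from $0$ and $1$. The backward exploration, the Galton--Watson processes and the results on strongly connected components of the original proof are replaced by a first moment computation and the Cauchy--Schwarz inequality.
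\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subset construction~\cite{RS59} turns a non-deterministic automaton with $n$ states into a deterministic one with at most $2^n$ states. The \emph{state complexity} of a regular language, which is the size of its smallest complete deterministic automaton, measures how much of this growth is unavoidable. Very little non-determinism is needed to make it large: the language $\Sigma^*a\Sigma^{n-2}$ on $\Sigma=\{a,b\}$ has state complexity $2^{n-1}$, although it is recognized by an $n$-state automaton with only one non-deterministic choice.

Carayol, Duchon, Koechlin and Nicaud~\cite{CDKN23,CDKN25} asked whether such examples are exceptional. They start from a uniform random deterministic automaton with $n$ states, and add a transition $p\xrightarrow{a}q$ between two uniform random states. Their main theorem says that, for every $d\geq 1$, the state complexity then exceeds $n^d$ with probability at least some $c_d>0$. This probability cannot tend to $1$, because a constant fraction of the states is typically not accessible~\cite{Gru73}, and $p$ may be one of them.

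In this article we give a much shorter proof of this theorem. We look for the same pattern as in~\cite{CDKN25}: a short cycle through $p$, labeled by a word $aw$, which adds one state to the current subset each time it is read. Most of the work in~\cite{CDKN25} goes into finding this cycle while leaving enough transitions unexplored for the rest of the argument. This is done by growing a backward tree from $p$, comparing it with a Galton--Watson process, connecting it to a forward tree, and keeping track of the resulting conditional distributions. Theorems of Grusho~\cite{Gru73} and of Cai and Devroye~\cite{CD17} are then used to make $p$ accessible.

We avoid all of these steps by choosing things in the opposite order. We fix $w$ first, build the pattern in an unconditioned automaton, and only then ask whether the random state $p$ is the one that closes the cycle. This has probability $1/n$ for each word, and $\Theta(n)$ words are available. Accessibility follows from a symmetry between the initial state and the original target of the $a$-transition from $p$.

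\medskip
\noindent\textbf{Related work.} The only earlier proofs of the theorem that we know of are those of~\cite{CDKN23} and of its journal version~\cite{CDKN25}. The pattern of Figure~\ref{fig:pattern} is theirs, as is its use through primitive $b$-cycles of pairwise coprime lengths. Long cycles and primitive words had been used before by De~Felice and Nicaud~\cite{DFN13,DFN16} in their analysis of Brzozowski's algorithm. Lemmas~\ref{lm:coprime} and~\ref{lm:primitive} are weak forms of, respectively, a theorem of T\'oth~\cite{Toth02} and a lemma of~\cite{DFN16}, both used in~\cite{CDKN25}. The weak forms suffice here, and we prove them directly. The first proof uses a union bound over large primes, as in~\cite{CB03}, and the second uses the folklore test for periodicity by roots of unity.

Lemma~\ref{lm:leading} is a version of the usual collision estimate for breadth-first search; see Addario-Berry, Balle and Perarnau~\cite{ABP20} for a much finer study of distances in random automata. Looking among the words of logarithmic length for one with an unlikely property is also the strategy of Chapuy and Perarnau~\cite{CP23} for synchronization. What is new here is the argument of Section~\ref{sec:cycle}, which makes it enough to study one fixed word. Sections~\ref{sec:b-cycles} and~\ref{sec:complexity} are streamlined versions of the corresponding parts of~\cite{CDKN25}. No result from these papers is assumed.

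\section{Definitions and notations}\label{sec:definitions}

We write $[n]=\{1,\ldots,n\}$, and $\intinter{x}{y}$ for the set of integers from $x$ to $y$. Words are compared in the \emph{length-lexicographic order}: first by length, then lexicographically. The \emph{residual} of a word $u$ in a language $\mathcal L$ is $\{v:uv\in\mathcal L\}$. In a deterministic automaton for $\mathcal L$, words with different residuals lead to different states. The number of residuals is therefore a lower bound on the state complexity.

Let $\Sigma$ be a finite alphabet containing the letters $a$ and $b$. A \emph{random almost deterministic automaton} with $n$ states is given by the following independent data:
\begin{itemize}
\item a uniform transition function $\delta:[n]\times\Sigma\to[n]$;
\item a uniform initial state $i_0$;
\item two uniform states $p$ and $q$, between which the transition $p\xrightarrow{a}q$ is added;
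\item a set $F$ of final states, containing each state independently with probability $f_n$.
\end{itemize}
We denote by $x\cdot u$ the state reached from $x$ by reading the word $u$ with $\delta$ alone. A state $y$ is \emph{accessible from $x$} if $y=x\cdot u$ for some word $u$. A path is \emph{simple} if it visits no state twice.

The sequence $x,\ x\cdot b,\ x\cdot b^2,\ldots$ is the \emph{$b$-thread} of $x$. After fewer than $n$ steps it enters a cycle, the \emph{$b$-cycle} of $x$. A set $Z\subseteq\Z/\ell\Z$ is \emph{primitive} if $Z+s\neq Z$ for every non-zero $s\in\Z/\ell\Z$. If $\ell\geq2$, a primitive set is non-empty. A $b$-cycle of length $\ell$ through a state $y$ is \emph{primitive} if the set $\{t\in\Z/\ell\Z:y\cdot b^t\notin F\}$ of its non-final positions is primitive. This does not depend on the choice of $y$.

\section{Main statement and proof outline}\label{sec:main}

The following statement is the main theorem of~\cite{CDKN25}.

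\begin{thm}\label{th:main}
Let $|\Sigma|\geq2$, and assume that for some $\alpha>0$ we have $f_n\geq\alpha/\sqrt n$ and $1-f_n\geq\alpha/\sqrt n$ for $n$ sufficiently large. For every $d\geq1$ there is a constant $c_d>0$ such that, for $n$ sufficiently large, the language of a random almost deterministic automaton with $n$ states has state complexity greater than $n^d$ with probability at least $c_d$.
\end{thm}

Intersecting a language with $\{a,b\}^*$ does not increase its state complexity, so we may assume that $\Sigma=\{a,b\}$. We fix $k=\lceil2d\rceil\geq2$ and write $m=\lceil\sqrt n\,\rceil$.

It is convenient to draw the $a$-transition from $p$ a second time. Let $r$ be one more uniform state, independent of everything else, and let $\A$ be the automaton obtained from $\delta$ by \emph{replacing the $a$-transition from $p$ with the two transitions $p\xrightarrow{a}r$ and $p\xrightarrow{a}q$}. Overwriting $\delta(p,a)$ with $r$ yields again a uniform transition function, independent of $i_0$, $p$, $q$ and $F$. Hence $\A$ has the distribution of Theorem~\ref{th:main}. The notation $x\cdot u$, paths and accessibility always refer to the unmodified function $\delta$.

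Given a word $w$, let $P_r$ be the path from $r$ labeled by $w$, and let $P_q$ be the path from $q$ labeled by $w(aw)^{k-2}$. On these paths we mark the states
\[
x_1=r\cdot w\qquad\text{and}\qquad x_i=q\cdot w(aw)^{i-2}\quad\text{for }2\leq i\leq k.
\]
We say that $w$ is \emph{good} if
\begin{enumerate}
\item[(G1)] the paths $P_r$ and $P_q$ are simple and have no state in common;
\item[(G2)] the $b$-cycles of $x_1,\ldots,x_k$ are primitive, and their lengths $\ell_1,\ldots,\ell_k$ are pairwise coprime and greater than $m$.
\end{enumerate}
Whether $w$ is good depends only on $(\delta,F,q,r)$. \emph{It depends on neither $p$ nor $i_0$.}

\begin{figure}[ht]
\centering
{\small
\begin{tikzpicture}[>=stealth,
  st/.style={draw,circle,minimum size=7mm,inner sep=1pt},
  cyc/.style={draw,dotted,thick,circle,minimum size=11mm}]
\node[st] (i) at (-2.4,0) {$i_0$};
\node[st] (p) at (0,0) {$p$};
\node[st] (r) at (0,1.7) {$r$};
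\node[st] (q) at (1.8,0) {$q$};
\node[st] (x2) at (4,0) {$x_2$};
\node[st] (x3) at (6.8,0) {$x_3$};
\node[cyc] (c1) at (0,-1.9) {$\ell_1$};
\node[cyc] (c2) at (4,-1.9) {$\ell_2$};
\node[cyc] (c3) at (6.8,-1.9) {$\ell_3$};
\draw[->,dashed] (i) -- (p);
\draw[->,thick] (p) to[bend right=30] node[right]{$a$} (r);
\draw[->,dashed] (r) to[bend right=30] node[left]{$w$} (p);
\draw[->,thick] (p) -- node[above]{$a$} (q);
\draw[->,dashed] (q) -- node[above]{$w$} (x2);
\draw[->,dashed] (x2) -- node[above]{$aw$} (x3);
\draw[->,dashed] (p) -- node[right]{$b^{t_1}$} (c1);
\draw[->,dashed] (x2) -- node[right]{$b^{t_2}$} (c2);
\draw[->,dashed] (x3) -- node[right]{$b^{t_3}$} (c3);
\end{tikzpicture}}
\caption{The pattern of~\cite{CDKN25} for $k=3$: a good word $w$ with $x_1=p$. Dashed arrows are paths of $\delta$, and dotted circles are $b$-cycles.}
\label{fig:pattern}
\end{figure}

The proof has three steps, illustrated in Figure~\ref{fig:pattern}.
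\begin{enumerate}
\item Every fixed short word is good with probability at least some constant $c>0$ (Section~\ref{sec:b-cycles}).
\item Consequently, with probability at least $c^4/1024$, some good word satisfies $r\cdot w=p$, and $p$ is accessible from $i_0$ (Section~\ref{sec:cycle}).
\item When this happens, the state complexity is at least $\ell_1\cdots\ell_k>n^d$ (Section~\ref{sec:complexity}).
\end{enumerate}

As in~\cite{CDKN25}, the theorem has an immediate consequence for expectations.

\begin{cor}
Under the hypotheses of Theorem~\ref{th:main}, the expected state complexity is super-polynomial in $n$, and so is the expected number of accessible states in the subset construction.
\end{cor}

\begin{proof}
The second quantity is at least the first, which is at least $c_dn^d$ for every $d\geq1$ and $n$ sufficiently large.
\end{proof}

\section{Forming the \texorpdfstring{$b$}{b}-cycles for a fixed word}\label{sec:b-cycles}

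In this section we show that a fixed word is good with probability bounded away from zero. We first need two elementary estimates, one for each requirement of (G2). Let $K=5k^2$ and $M=2\,K!$.

\begin{lem}\label{lm:coprime}
If $m\geq K$, there are at least $m^k/2$ tuples $(\ell_1,\ldots,\ell_k)$ of pairwise coprime integers in $\intinter{m+1}{Mm}$.
\end{lem}

\begin{proof}
The set $S=\{1+K!\,j:m\leq j<2m\}$ has $m$ elements and is contained in $\intinter{m+1}{Mm}$. Let $X$ and $Y$ be independent uniform elements of $S$. If $X\neq Y$ have a common prime factor $\pi$, then $\pi>K$ because $X\equiv1\pmod{K!}$. Thus $\pi$ divides $(X-Y)/K!$, and so $\pi<m$. Such a prime divides at most $\lceil m/\pi\rceil\leq2m/\pi$ elements of $S$. Therefore
\[
\proba\bigl(\gcd(X,Y)>1\bigr)\leq\frac1m+\sum_{\pi>K}\frac4{\pi^2}\leq\frac5K=\frac1{k^2}.
\]
By the union bound over the $\binom k2$ pairs of coordinates, at least half of the tuples of $S^k$ are pairwise coprime.
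\end{proof}

\begin{lem}\label{lm:primitive}
Let $\ell\geq2$, and let $Z$ contain each element of $\Z/\ell\Z$ independently with probability $\theta$. Then $Z$ is primitive with probability at least $\frac12\bigl(1-\theta^\ell-(1-\theta)^\ell\bigr)$.
\end{lem}

\begin{proof}
Let $\zeta=e^{2\pi i/\ell}$ and $\varphi(Z)=\sum_{t\in Z}\zeta^t$. Since $\varphi(Z+s)=\zeta^s\varphi(Z)$, every non-primitive set satisfies $\varphi(Z)=0$.

For each non-primitive set $Z$ that is neither empty nor full, choose $t\in Z$ with $t+1\notin Z$, and let $Z'$ be obtained by replacing $t$ with $t+1$. Then $\varphi(Z')=\zeta^t(\zeta-1)\neq0$, so $Z'$ is primitive. This value also determines $t$, so the map $Z\mapsto Z'$ is injective. It preserves cardinality, hence probability. The primitive sets thus carry at least half of the probability $1-\theta^\ell-(1-\theta)^\ell$ of being neither empty nor full.
\end{proof}

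\begin{prop}\label{pro:good}
There is a constant $c\in(0,1)$, depending only on $k$ and $\alpha$, such that for $n$ sufficiently large, every word $w$ with $|w|<m$ is good with probability at least $c$.
\end{prop}

\begin{proof}
Fix a tuple $(\ell_1,\ldots,\ell_k)$ as in Lemma~\ref{lm:coprime} and a tuple $(t_1,\ldots,t_k)\in[m]^k$. Consider the event that
\begin{itemize}
\item (G1) holds;
\item the states $x_i\cdot b^j$, for $i\in[k]$ and $1\leq j<t_i+\ell_i$, are pairwise distinct and lie outside $P_r$ and $P_q$;
\item $x_i\cdot b^{t_i+\ell_i}=x_i\cdot b^{t_i}$ for every $i\in[k]$.
\end{itemize}
On this event the $k$ threads are disjoint, and the thread of $x_i$ enters a cycle of length $\ell_i$ after exactly $t_i$ steps. In particular, different choices of the two tuples give disjoint events.

Reveal, one state at a time, the path $P_r$, the path $P_q$ and then the $k$ threads, stopping as soon as a condition fails. Each revealed state is uniform given the previous ones, because it is $r$, or $q$, or the target of a transition not yet examined. Indeed, we always leave a state that has just been discovered, except when we start the thread of some $x_i$, and the two paths can only leave $x_i$ by the letter $a$.

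The $k$ states that close the cycles are prescribed, which has probability $1/n$ each time. Every other revealed state only has to be new, and the number of these states is
\[
k(|w|+1)+\sum_{i=1}^k(t_i+\ell_i-1)\leq s:=k(M+2)m.
\]
So the event has probability at least $(1-s/n)^s\,n^{-k}$. As $n\to\infty$, the factor $(1-s/n)^s$ tends to $\kappa=\exp(-k^2(M+2)^2)$. There are at least $m^{2k}/2\geq n^k/2$ choices for the two tuples. Hence, for $n$ sufficiently large, one of these events occurs with probability at least $\kappa/4$.

It remains to draw $F$, which is independent of these events. We have $\ell_i-1\geq\sqrt n$, so
\[
f_n^{\ell_i}+(1-f_n)^{\ell_i}\leq\max(f_n,1-f_n)^{\ell_i-1}\leq\Bigl(1-\frac\alpha{\sqrt n}\Bigr)^{\sqrt n}\leq e^{-\alpha}.
\]
By Lemma~\ref{lm:primitive}, each cycle is primitive with probability at least $(1-e^{-\alpha})/2$, and these $k$ events are independent since the cycles are disjoint. We can take $c=\frac\kappa4\bigl(\frac{1-e^{-\alpha}}2\bigr)^k$.
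\end{proof}

\section{Closing an accessible cycle around \texorpdfstring{$p$}{p}}\label{sec:cycle}

We now want a good word that leads from $r$ to $p$. To avoid counting the same state twice, call a word $w$ \emph{leading} if there is no word $u$ smaller than $w$ such that $r\cdot u=r\cdot w$. Distinct leading words send $r$ to distinct states.

\begin{lem}\label{lm:leading}
A fixed word $w$ of length $h$ is leading with probability at least $1-2^{h+2}/n$.
\end{lem}

\begin{proof}
The empty word is leading. So if $w$ is not leading, it has a prefix $v\sigma$, with $\sigma\in\Sigma$, such that $v$ is leading and $v\sigma$ is not.

Fix a prefix $v\sigma$ of length $j$, and reveal in increasing order the states $r\cdot u$ for all words $u$ smaller than $v\sigma$. There are fewer than $2^{j+1}$ such words, and these states determine whether $v$ is leading. If it is, the $\sigma$-transition from $r\cdot v$ has not been examined: otherwise some word $u\sigma$ smaller than $v\sigma$ would satisfy $r\cdot u=r\cdot v$, with $u$ smaller than $v$. The state $r\cdot v\sigma$ is then uniform, and it is one of the revealed states with probability at most $2^{j+1}/n$. Summing over $j\in[h]$ gives the result.
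\end{proof}

\begin{prop}\label{pro:cycle}
Let $c$ be the constant of Proposition~\ref{pro:good}. For $n$ sufficiently large, with probability at least $c^4/1024$, there is a good word $w$ such that $r\cdot w=p$, and $p$ is accessible from $i_0$.
\end{prop}

\begin{proof}
Let $h$ be the integer such that $c/16<2^h/n\leq c/8$. For $n$ sufficiently large, $0\leq h<m$. Let $W$ be the set of words of length $h$ that are both good and leading. By Proposition~\ref{pro:good} and Lemma~\ref{lm:leading}, each word of length $h$ belongs to $W$ with probability at least $c-2^{h+2}/n\geq c/2$.

Let $E$ be the event that $p=r\cdot w$ for some $w\in W$. The set $\{r\cdot w:w\in W\}$ has $|W|$ elements and is determined by $(\delta,F,q,r)$, while $p$ is uniform and independent of these data. Hence
\[
\proba(E)=\frac{\esp\bigl[|W|\bigr]}n\geq\frac{2^h}n\cdot\frac c2\geq\frac{c^2}{32}.
\]

Now condition on $(\delta,p)$, and let $\rho$ be the proportion of states from which $p$ is accessible. The event $E$ forces the uniform state $r$ to be one of these states, so $\proba(E\mid\delta,p)\leq\rho$. The state $i_0$ is one of them with conditional probability $\rho$, independently of $E$. By the Cauchy--Schwarz inequality,
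\begin{align*}
\proba(E\text{ and $p$ is accessible from }i_0)
&=\esp\bigl[\rho\,\proba(E\mid\delta,p)\bigr]\\
&\geq\esp\bigl[\proba(E\mid\delta,p)^2\bigr]\geq\proba(E)^2\geq\frac{c^4}{1024}.\qedhere
\end{align*}
\end{proof}

\section{State complexity}\label{sec:complexity}

The last step involves no randomness.

\begin{lem}\label{lm:complexity}
If $p$ is accessible from $i_0$ and $w$ is a good word with $r\cdot w=p$, then the language of $\A$ has state complexity at least $\ell_1\cdots\ell_k$.
\end{lem}

\begin{proof}
We follow the set of states reached in $\A$, which agrees with $\delta$ except for the $a$-transition from $p$. Let $u$ be a shortest word such that $i_0\cdot u=p$. Its path uses no transition leaving $p$, so reading $u$ in $\A$ leads to $\{p\}=\{x_1\}$.

By (G1), neither $P_r$ nor $P_q$ uses a transition leaving $p=x_1$. Hence reading $aw$ in $\A$ sends $\{x_1\}$ to $\{r\cdot w,q\cdot w\}=\{x_1,x_2\}$, and sends $\{x_i\}$ to $\{x_{i+1}\}$ for $2\leq i<k$. It follows that $u(aw)^{k-1}$ leads to $\{x_1,\ldots,x_k\}$. The word $v=u(aw)^{k-1}b^n$ then leads to $\{y_1,\ldots,y_k\}$, where $y_i=x_i\cdot b^n$ lies on the $b$-cycle of $x_i$.

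Let $Z_i=\{t\in\Z/\ell_i\Z:y_i\cdot b^t\notin F\}$. By (G2), this set is primitive and non-empty. The word $vb^t$ is rejected if and only if $t\bmod\ell_i$ belongs to $Z_i$ for every $i$. Suppose that $vb^s$ and $vb^t$ have the same residual, so that for every $j\geq0$ the words $vb^{s+j}$ and $vb^{t+j}$ are both accepted or both rejected. By the Chinese remainder theorem, $(j\bmod\ell_1,\ldots,j\bmod\ell_k)$ takes all possible values, and therefore
\[
(Z_1-s)\times\cdots\times(Z_k-s)=(Z_1-t)\times\cdots\times(Z_k-t).
\]
As no factor is empty, $Z_i-s=Z_i-t$ for every $i$. Primitivity gives $s\equiv t\pmod{\ell_i}$ for every $i$, that is, $s\equiv t\pmod{\ell_1\cdots\ell_k}$. The words $vb^t$ with $0\leq t<\ell_1\cdots\ell_k$ thus have pairwise distinct residuals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{pro:cycle}, for $n$ sufficiently large, the hypotheses of Lemma~\ref{lm:complexity} hold with probability at least $c_d=c^4/1024$. The state complexity is then at least $\ell_1\cdots\ell_k>m^k\geq n^{k/2}\geq n^d$.
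\end{proof}

\section{Conclusion and discussion}

The proof of Proposition~\ref{pro:cycle} never uses the meaning of the word ``good''. It applies to any property of $(\delta,F,q,r,w)$ that has probability at least $c$ for each fixed word $w$ of length at most $\log_2n$. Other patterns attached to a short accessible cycle through $p$ can therefore be studied in the same way, one word at a time and without conditioning.

The constant $c_d$ obtained here is explicit but extremely small, and we have not tried to improve it. Our argument does not settle the questions raised in~\cite{CDKN25}: whether the result holds with high probability when $p$ is accessible, whether the growth is exponential, and what happens with a single final state. The last of these is out of reach of Proposition~\ref{pro:good}, the only place where the hypothesis on $f_n$ is used, because a $b$-cycle of length $\Theta(\sqrt n)$ is then unlikely to contain the final state.

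\end{document}
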